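\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bu}{\boldsymbol{u}}

\title[A short proof of the local LDP for wave equations]{A Short Proof of Local Large Deviations for Randomly Forced Wave Equations with Localized Damping}
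\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local large deviation principle (LDP) of Chen, Liu, Xiang and Zhang for the cubic wave equation with localized damping and bounded noise. The result covers all initial data of finite energy and is uniform on bounded sets. We solve one nonlinear equation on the attracting compact set by the inverse function theorem. Any bounded continuous extension of the solution yields a martingale on the whole energy space, and this martingale determines the exponential moments of time averages.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For an ergodic Markov process, the time average of an observable approaches its equilibrium mean. A {\it large deviation principle} (LDP) gives the exponential cost of ending up near another value $p$:
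\[\Pb\Big(\frac1n\sum_{k=1}^n f(x_k)\approx p\Big)\approx e^{-nI(p)}.\]
The principle is called {\it local} when $p$ is confined to a neighbourhood of the mean. We refer to \cite{DZ10} for the general theory.

Chen, Liu, Xiang and Zhang \cite{CLXZ24} obtained a local LDP for a weakly dissipative wave equation. The present paper has two aims:
\begin{enumerate}
\item To reprove their Main Theorem from the same PDE inputs, with no large deviation criterion and no ergodic theorem for Feynman--Kac semigroups.
\item To show that, once an attracting compact set is known, continuity alone makes up for the missing smoothing effect.
\end{enumerate}

\subsection{Main result}

Let $D\subset\R^3$ be a smooth bounded domain with outer normal $n(x)$. We consider
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u+a(x)\partial_tu+u^3=\eta(t,x),\quad x\in D,\\
u|_{\partial D}=0,\\
(u,\partial_tu)(0)=\bu
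\end{cases}
\end{equation}
in the space $\mathcal H:=H_0^1(D)\times L^2(D)$. The energy of $\bu=(u_0,u_1)$ is
\[E(\bu):=\int_D\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac14|u_0|^4.\]
Let $(e_j)_{j\in\N}$ be an orthonormal basis of $L^2(D)$ formed by Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Fix a smooth orthonormal basis $(\alpha_k)_{k\in\N}$ of $L^2(0,1)$, and put $\alpha_k^T(t):=T^{-1/2}\alpha_k(t/T)$.

\begin{definition}
Given $x_0\in\R^3\setminus\overline D$ and $\delta>0$, the points of $D$ at distance less than $\delta$ from $\{y\in\partial D:(y-x_0)\cdot n(y)>0\}$ form a {\it $\Gamma$-type domain}.
\end{definition}

We work under the two settings of \cite{CLXZ24}.
\begin{itemize}
\item[$\mathbf{(S1)}$] {\it The functions $a,\chi$ belong to $C^\infty(\overline D)$, and $a\ge0$. Each of them has a positive lower bound on some $\Gamma$-type domain.}
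\item[$\mathbf{(S2)}$] {\it For $j,k\in\N$, the probability density $\rho_{jk}$ is $C^1$, vanishes outside $[-1,1]$, and is positive at $0$.}
\end{itemize}
Given $T>0$ and numbers $b_{jk}\ge0$, the noise is defined for $t\in(0,T)$ and $n\in\N_0$ by
\begin{equation}\label{noise}
\eta(nT+t,x)=\eta_n(t,x):=\chi(x)\sum_{j,k\in\N}b_{jk}\theta_{jk}^n\alpha_k^T(t)e_j(x).
\end{equation}
Here the $\theta^n_{jk}$ are independent, and $\theta_{jk}^n$ has density $\rho_{jk}$. The states $\bu_n:=(u,\partial_tu)(nT)$ then form a Markov chain.

Liu, Wei, Xiang, Zhang and Zhao \cite[Section 6]{LWXZZ24} attach to $\mathbf{(S1)}$ a threshold time $\mathbf T=\mathbf T(D,a,\chi)>0$. They show that the chain has a unique invariant measure $\mu_*$ under the assumptions of the next statement, which is the Main Theorem of \cite{CLXZ24}.

\begin{maintheorem}
Assume $\mathbf{(S1)}$ and $\mathbf{(S2)}$, and let $T>\mathbf T$ and $B_0>0$. There is $N=N(T,B_0)\in\N$ such that the following holds whenever
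\begin{equation}\label{coeff}
\sum_{j,k\in\N}b_{jk}\lambda_j^{2/7}\|\alpha_k\|_{L^\infty(0,1)}\le B_0T^{1/2}\quad\text{and}\quad b_{jk}\ne0\ \text{ for }1\le j,k\le N.
\end{equation}
Let $f\colon\mathcal H\to\R$ be bounded and Lipschitz, with $f(0)\ne m:=\int_{\mathcal H}f\,d\mu_*$. Then there are a good rate function $\I^f$ on $\R$ and a number $\varepsilon>0$ such that
\[\lim_{n\to\infty}\frac1n\log\Pb_{\bu}\Big(\frac1n\sum_{k=1}^nf(\bu_k)\in O\Big)=-\inf_{p\in O}\I^f(p)\]
for every $\bu\in\mathcal H$ and every open set $O\subset[m-\varepsilon,m+\varepsilon]$. The limit is uniform for $\bu$ in bounded subsets of $\mathcal H$.
\end{maintheorem}

As usual, a good rate function is a $[0,\infty]$-valued function with compact sublevel sets, and $\inf\emptyset=\infty$.

\subsection{Strategy and ingredients}

Like \cite{CLXZ24}, we take three properties of the wave equation from \cite{LWXZZ24}. A compact invariant set $Y$ attracts all trajectories, the origin is accessible from $Y$, and two trajectories in $Y$ can be coupled so as to contract. These properties are stated in Proposition~\ref{prop-wave} and are not reproved here. Everything concerning large deviations is proved below.

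Let $P$ be the Markov operator of the chain. The argument is built on the {\it multiplicative Poisson equation}
\begin{equation}\label{intro-MPE}
V=\Lambda+\varphi-\log Pe^{\varphi}\quad\text{on }Y,
\end{equation}
where $V$ is given, and the number $\Lambda$ and the function $\varphi$ are unknown. There are three stages.

\begin{enumerate}
\item[(1)] {\bf Solving the equation.} The linearization of \eqref{intro-MPE} at zero is $V=\Lambda+\varphi-P\varphi$. Two elementary inequalities show that it is invertible on Lipschitz functions. The inverse function theorem then solves \eqref{intro-MPE} for small $V$, with $\Lambda$ smooth in $V$.

\item[(2)] {\bf Leaving the compact set.} We extend $\varphi$ continuously to $\mathcal H$. The product of the factors $e^{\varphi(\bu_k)}/Pe^{\varphi}(\bu_{k-1})$ has mean one for every initial state. Equation \eqref{intro-MPE} may fail off $Y$, but its defect tends to zero along trajectories. Hence $\Lambda$ is the growth rate of $\E_{\bu}e^{V(\bu_1)+\dots+V(\bu_n)}$ for all $\bu\in\mathcal H$.

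\item[(3)] {\bf Non-triviality.} Integrating \eqref{intro-MPE} gives $\Lambda\ge\int V\,d\mu_*$ by Jensen's inequality. Equality forces $V(0)=\int V\,d\mu_*$. This is the source of $\varepsilon>0$.
\end{enumerate}
We then take $V=\beta f$ and conclude by Chebyshev's inequality.

Let us compare this with \cite{CLXZ24}. There the Main Theorem is deduced from an LDP for empirical distributions, which rests on an extension of Kifer's criterion to asymptotically exponentially tight families. To apply the criterion, the authors identify the rate function with the Donsker--Varadhan entropy and prove uniqueness of equilibrium states. This uses two multiplicative ergodic theorems \cite{JNPS15,MN20}, whose four hypotheses are checked by a coupling of whole trajectories and by exponential mixing. Stage (1) makes all of this unnecessary. Stage (2) replaces an iterated comparison with trajectories in $Y$, and stage (3) replaces a central limit theorem together with a proof that its variance is positive. We do not use the mixing theorem either.

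\medskip

We now turn to earlier work and to the origin of the tools. The exponential martingale in stage (2) goes back to Donsker and Varadhan \cite{DV75}. The derivation of limit theorems from a perturbed spectral gap is due to Nagaev \cite{Nag57}; local large deviations are obtained in this way in \cite{HH01} and \cite{KM03}. The multiplicative Poisson equation is studied by Kontoyiannis and Meyn \cite{KM03,KM05}. The treatment of a simple eigenvalue by the implicit function theorem appears in \cite{Ros55,Klo17}. Lemma~\ref{lem-linear} starts from an inequality of Doeblin--Fortet type \cite{DF37} and adapts an argument of Hairer and Mattingly \cite[Theorem 2.5]{HM08}. The last step is the usual tilting proof of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ10}. None of these devices is new. Our contribution is to combine them so that a gap on $Y$ alone suffices, although the process need not ever enter $Y$.

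For randomly forced PDEs, the route through Kifer's criterion \cite{Kif90} was developed by Jak\v{s}i\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS15}. Martirosyan and Nersesyan \cite{MN18} adapted it to wave equations with white noise. After \cite{CLXZ24}, the closest work is that of Chen and Xiang \cite{CX25}. They follow the same route, add a bootstrap argument, and obtain an LDP that is not local. Their initial data must lie in $\supp(\mu_*)$, so that result neither contains the Main Theorem nor follows from it. See also \cite{CSX26} for vanishing noise, and \cite{LL26} for a spectral gap for wave equations with degenerate Brownian forcing.

\medskip

Section~\ref{sec-model} states an abstract theorem for random dynamical systems (RDS) and derives the Main Theorem from it. Section~\ref{sec-proof} proves the abstract theorem. The Appendix, which the Main Theorem does not need, shows that the same method recovers the result of \cite{CLXZ24} on empirical distributions.

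\medskip
\noindent{\bf Notation.}
For a metric space $(X,d)$, we write $C_b(X)$ for the bounded continuous real functions, or $C(X)$ if $X$ is compact. We put $\Osc(\varphi):=\sup\varphi-\inf\varphi$, and $\Lip(\varphi)$ is the Lipschitz constant. For compact $Y$, the Lipschitz functions form a Banach algebra $L(Y)$ with norm $\|\varphi\|_L:=\|\varphi\|_\infty+\Lip(\varphi)$. The space $\mathcal P(X)$ of Borel probability measures carries the weak topology, and $\langle\varphi,\mu\rangle:=\int\varphi\,d\mu$. The interior of a set $A$ is $A^\circ$.

\section{Model and results}\label{sec-model}

\subsection{RDS setting and local large deviations}

Let $(\X,d)$ be a Polish space. Let $(\xi_n)_{n\in\N_0}$ be i.i.d.\ random variables whose law has full support in a compact metric space $\mathcal E$. A continuous map $S\colon\X\times\mathcal E\to\X$ defines the Markov chain
\[x_n=S(x_{n-1},\xi_{n-1}),\qquad x_0=x.\]
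We use $\Pb_x$ and $\E_x$ for the chain issued from $x$. The operator $P\varphi(x):=\E_x\varphi(x_1)$ preserves $C_b(\X)$ by dominated convergence. Our hypotheses are versions of those in \cite{LWXZZ24,CLXZ24}.

\begin{itemize}
\item[$\mathbf{(AC)}$] {\bf Asymptotic compactness.} Some compact set $Y\subset\X$ satisfies $S(Y\times\mathcal E)\subset Y$ and attracts bounded sets. That is, for each bounded $B\subset\X$ there are numbers $r_n\to0$ such that
\[\dist(x_n,Y)\le r_n\quad\Pb_x\text{-a.s., for all }x\in B\text{ and }n\in\N.\]

\item[$\mathbf{(I)}$] {\bf Irreducibility to a fixed point.} There are $z\in Y$ and $\zeta_*\in\mathcal E$ with $S(z,\zeta_*)=z$. Moreover, for each $r>0$ there are $\ell\in\N$ and $\tau\in(0,1)$ such that
\[\Pb_y(d(x_\ell,z)<r)\ge\tau\quad\text{for all }y\in Y.\]

\item[$\mathbf{(C)}$] {\bf Coupling condition on $Y$.} There are $q\in(0,1)$ and $K>0$ as follows. For all $y,y'\in Y$, one can find random variables $R,R'$ on one probability space, distributed as $S(y,\xi_0)$ and $S(y',\xi_0)$, such that
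\[\Pb\big(d(R,R')>q\,d(y,y')\big)\le K\,d(y,y').\]
\end{itemize}

Since $Y$ is invariant, $P$ also acts on $C(Y)$, and it commutes with restriction to $Y$.

Let $\mu_*$ be an invariant probability measure. One exists by the Krylov--Bogolyubov argument on $Y$, and its uniqueness will play no role. For $\varphi=\min\{\dist(\cdot,Y),1\}$, hypothesis $\mathbf{(AC)}$ gives $\langle\varphi,\mu_*\rangle=\langle P^n\varphi,\mu_*\rangle\to0$. So $\mu_*$ is carried by $Y$. By invariance and $\mathbf{(I)}$, it then charges every ball centred at $z$. Thus
\begin{equation}\label{support}
z\in\supp(\mu_*)\subset Y.
\end{equation}

\begin{theorem}\label{thm-abstract}
Assume $\mathbf{(AC)}$, $\mathbf{(I)}$ and $\mathbf{(C)}$. Let $f\in C_b(\X)$ be Lipschitz on $Y$, with $f(z)\ne m:=\langle f,\mu_*\rangle$. Then there are $\varepsilon>0$ and a convex good rate function $\I^f\colon\R\to[0,\infty)$, vanishing only at $m$, such that
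\begin{equation}\label{LDP}
\lim_{n\to\infty}\frac1n\log\Pb_x\Big(\frac1n\sum_{k=1}^nf(x_k)\in A\Big)=-\inf_{p\in A}\I^f(p)
\end{equation}
for every Borel set $A\subset[m-\varepsilon,m+\varepsilon]$ with $A\subset\overline{A^\circ}$. The limit is uniform for $x$ in bounded subsets of $\X$.
\end{theorem}

The proof is given in Section~\ref{sec-proof}.

\begin{remark}\label{rem-metric}
Unlike the abstract setting of \cite{CLXZ24}, ours asks for no rate in $\mathbf{(AC)}$ and no Lipschitz bound on $S$. That paper allows the bound $g(d(y,y'))$ in $\mathbf{(C)}$, where $g$ is increasing and $g(q^k)$ decays exponentially in $k$. For $q\in(0,1)$ this case is covered too. Indeed, $g(r)\le Kr^\alpha$ on $[0,\operatorname{diam}Y]$ for some $K>0$ and $\alpha\in(0,1]$, so our hypotheses hold for the metric $d^\alpha$.
\end{remark}

\subsection{Proof of the Main Theorem}

Let $\mathcal E\subset L^2((0,T)\times D)$ be the support of the law of $\eta_0$. Let $S(\bu,\zeta)$ be the state at time $T$ of the solution of \eqref{wave} with force $\zeta$. Then $\bu_n=S(\bu_{n-1},\eta_{n-1})$. The following proposition contains all that we use about the equation.

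\begin{proposition}[\cite{LWXZZ24}]\label{prop-wave}
Assume $\mathbf{(S1)}$ and $\mathbf{(S2)}$, and let $T>\mathbf T$ and $B_0>0$. There is $N=N(T,B_0)$ such that \eqref{coeff} implies the following. The set $\mathcal E$ is compact, $S$ is continuous, and there are a compact set $Y\subset\mathcal H$ with $S(Y\times\mathcal E)\subset Y$ and constants $C,\kappa,K>0$ such that:
\begin{enumerate}
\item[(1)] For all $\bu\in\mathcal H$ and $n\in\N$, almost surely $\dist(\bu_n,Y)\le C(1+E(\bu))e^{-\kappa n}$.
\item[(2)] For each $r>0$ there is $\ell\in\N$ with $\inf_{\bu\in Y}\Pb_{\bu}(\|\bu_\ell\|_{\mathcal H}<r)>0$.
\item[(3)] For all $\bu,\bu'\in Y$, the laws of $S(\bu,\eta_0)$ and $S(\bu',\eta_0)$ have a coupling $(R,R')$ with
\[\Pb\big(\|R-R'\|_{\mathcal H}>\tfrac12\|\bu-\bu'\|_{\mathcal H}\big)\le K\|\bu-\bu'\|_{\mathcal H}.\]
\end{enumerate}
\end{proposition}

Items (1)--(3) are hypothesis $\mathbf{(H)}$ of \cite{LWXZZ24}, which is verified for \eqref{wave} in Section 6 of that paper. For (1) and the compactness of $Y$, see also Theorem 1.1 and Proposition 2.2 there. The same facts are imported in \cite[Section 2.2]{CLXZ24}.

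\begin{proof}[Proof of the Main Theorem]
Take $N$ from Proposition~\ref{prop-wave}. The energy is bounded on bounded sets because $H_0^1(D)\subset L^4(D)$, so (1) gives $\mathbf{(AC)}$. Item (3) is $\mathbf{(C)}$ with $q=1/2$.

By \eqref{coeff}, the series \eqref{noise} converges in $L^2$ uniformly over $|\theta^n_{jk}|\le1$. Since $\rho_{jk}(0)>0$, it follows that $0\in\mathcal E$. Clearly $S(0,0)=0$. As $Y$ is closed and invariant, (2) shows that $0\in Y$ and that $\mathbf{(I)}$ holds with $z=0$ and $\zeta_*=0$. Now apply Theorem~\ref{thm-abstract} with $\X=\mathcal H$ and $A=O$.
\end{proof}

\section{Proof of the abstract LDP}\label{sec-proof}

We assume $\mathbf{(AC)}$, $\mathbf{(I)}$ and $\mathbf{(C)}$ from now on. For $\varphi$ in $C_b(\X)$ or in $C(Y)$, put
\[\G\varphi:=\varphi-\log Pe^{\varphi}.\]
This function belongs to the same space as $\varphi$.

\medskip
\noindent{\bf Convention.} We fix a bounded set $B\subset\X$ of initial states. The symbols $o(1)$ and $o(n)$ refer to $n\to\infty$. They stand for quantities with deterministic bounds that are uniform in $x\in B$.

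\subsection{The multiplicative Poisson equation}

We begin with the linear equation. Let $L_0(Y):=\{\varphi\in L(Y):\varphi(z)=0\}$.

\begin{lemma}\label{lem-linear}
The operator $P$ is bounded on $L(Y)$, and $(c,\varphi)\mapsto c+\varphi-P\varphi$ is an isomorphism from $\R\times L_0(Y)$ onto $L(Y)$.
\end{lemma}

\begin{proof}
Let $\varphi\in L(Y)$. Since $|P\varphi(y)-P\varphi(y')|\le\E|\varphi(R)-\varphi(R')|$, hypothesis $\mathbf{(C)}$ gives
\[\Lip(P\varphi)\le q\Lip(\varphi)+K\Osc(\varphi).\]
So $P$ is bounded on $L(Y)$. As $P$ does not increase oscillations, iteration yields
\begin{equation}\label{lip}
\Lip(P^\ell\varphi)\le q\Lip(\varphi)+K_1\Osc(\varphi)\quad\text{for all }\ell\ge1,\qquad K_1:=\frac K{1-q}.
\end{equation}

Take $\ell$ and $\tau$ from $\mathbf{(I)}$ for the radius $r:=(1-q)/(8K_1)$. For any initial state in $Y$, we have $|\varphi(x_\ell)-\varphi(z)|\le r\Lip(\varphi)$ with probability at least $\tau$. Hence
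\[(1-\tau)\min\varphi+\tau\big(\varphi(z)-r\Lip(\varphi)\big)\le P^\ell\varphi\le(1-\tau)\max\varphi+\tau\big(\varphi(z)+r\Lip(\varphi)\big),\]
and therefore
\begin{equation}\label{osc}
\Osc(P^\ell\varphi)\le(1-\tau)\Osc(\varphi)+2\tau r\Lip(\varphi).
\end{equation}

Put $s:=\tau/(2K_1)$, so that $2\tau r=s(1-q)/2$. Adding $s$ times \eqref{lip} to \eqref{osc}, we get
\[\Osc(P^\ell\varphi)+s\Lip(P^\ell\varphi)\le\Big(1-\frac\tau2\Big)\Osc(\varphi)+\frac{1+q}2\,s\Lip(\varphi).\]
Now $\Osc+s\Lip$ is an equivalent norm on the Banach space $L(Y)/\R$ of functions modulo constants, and $P^\ell$ has norm less than one for it. So $\mathrm{Id}-P$ is invertible on $L(Y)/\R$, with inverse $\sum_{n\ge0}P^n$. Each class has exactly one representative in $L_0(Y)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop-MPE}
There are an open ball $\mathcal U\subset L(Y)$ centred at $0$ and a smooth function $\Lambda\colon\mathcal U\to\R$ with $\Lambda(0)=0$, such that every $V\in\mathcal U$ can be written as
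\begin{equation}\label{MPE}
V=\Lambda(V)+\G\varphi\quad\text{on }Y,\qquad\text{for some }\varphi\in L(Y).
\end{equation}
\end{proposition}

\begin{proof}
Consider $\Phi(c,\varphi):=c+\varphi-\log Pe^\varphi$ as a map from $\R\times L_0(Y)$ to $L(Y)$. In the Banach algebra $L(Y)$, the exponential near $0$ and the logarithm near $\mathbf 1$ are given by convergent power series. Since $P$ is bounded and $P\mathbf 1=\mathbf 1$, the map $\Phi$ is smooth near $(0,0)$, and $\Phi(0,0)=0$. Its derivative at $(0,0)$ is the isomorphism of Lemma~\ref{lem-linear}. By the inverse function theorem, $\Phi$ has a smooth local inverse on a ball $\mathcal U$ centred at $0$. Let $\Lambda$ be its first component.
\end{proof}

When $V\in C_b(\X)$ and $V|_Y\in\mathcal U$, we write $\Lambda(V)$ for $\Lambda(V|_Y)$.

\subsection{The pressure on the whole space}

Let $\varphi\in C_b(\X)$ and $\psi:=\log Pe^\varphi$. Each factor of
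\[M_n:=\prod_{k=1}^ne^{\varphi(x_k)-\psi(x_{k-1})}\]
has conditional mean one given the past. So $\E_xM_n=1$ for every $x\in\X$. Moreover,
\begin{equation}\label{martingale}
\Big|\sum_{k=1}^n\G\varphi(x_k)-\log M_n\Big|=|\psi(x_0)-\psi(x_n)|\le2\|\varphi\|_\infty.
\end{equation}

\begin{lemma}\label{lem-pressure}
If $V\in C_b(\X)$ and $V|_Y\in\mathcal U$, then
\[\E_xe^{V(x_1)+\dots+V(x_n)}=e^{n\Lambda(V)+o(n)}.\]
\end{lemma}

\begin{proof}
By Tietze's theorem, extend the function $\varphi$ in \eqref{MPE} to an element of $C_b(\X)$. The defect $w:=V-\Lambda(V)-\G\varphi$ belongs to $C_b(\X)$ and vanishes on $Y$. Since $Y$ is compact, for each $\delta>0$ the open set $\{|w|<\delta\}$ contains $\{\dist(\cdot,Y)<r\}$ for some $r>0$. Thus $\mathbf{(AC)}$ gives $w(x_n)=o(1)$, and so $\sum_{k=1}^nw(x_k)=o(n)$. By \eqref{martingale}, almost surely
\[\sum_{k=1}^nV(x_k)=n\Lambda(V)+\log M_n+o(n).\]
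Exponentiate and use $\E_xM_n=1$.
\end{proof}

\subsection{Non-triviality}

As in \cite{CLXZ24}, it is the fixed point $z$ that excludes degeneracy. Here this can be read off from \eqref{MPE}.

\begin{lemma}\label{lem-strict}
Every $V\in\mathcal U$ satisfies $\Lambda(V)\ge\langle V,\mu_*\rangle$. The inequality is strict if $V(z)\ne\langle V,\mu_*\rangle$.
\end{lemma}

\begin{proof}
Integrating \eqref{MPE} and using $\langle\varphi,\mu_*\rangle=\langle P\varphi,\mu_*\rangle$, we find
\[\Lambda(V)-\langle V,\mu_*\rangle=\langle\log Pe^\varphi-P\varphi,\mu_*\rangle.\]
The integrand is continuous, and it is non-negative by Jensen's inequality.

Suppose that the integral is zero. By \eqref{support}, the integrand vanishes at $z$. Equality in Jensen's inequality means that $\varphi(S(z,\xi_0))$ is almost surely constant. By continuity, $\varphi(S(z,\cdot))$ is then constant on $\mathcal E$. Evaluation at $\zeta_*$ shows that the constant is $\varphi(z)$. Hence $\G\varphi(z)=0$, and \eqref{MPE} gives $V(z)=\Lambda(V)=\langle V,\mu_*\rangle$.
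\end{proof}

\subsection{Proof of Theorem~\ref{thm-abstract}}

Choose $\beta_0>0$ with $\beta_0f|_Y\in\mathcal U$. Set
\[\Lambda^f(\beta):=\Lambda(\beta f)\quad\text{for }|\beta|\le\beta_0,\qquad F_n:=f(x_1)+\dots+f(x_n).\]
The function $\Lambda^f$ is smooth and vanishes at $0$. By Lemma~\ref{lem-pressure}, for each $\beta\in[-\beta_0,\beta_0]$,
\begin{equation}\label{mgf}
\E_xe^{\beta F_n}=e^{n\Lambda^f(\beta)+o(n)}.
\end{equation}

\medskip
\noindent{\it Step 1: The rate function.} Define
\begin{equation}\label{rate}
\I^f(p):=\max_{|\beta|\le\beta_0}\big(\beta p-\Lambda^f(\beta)\big).
\end{equation}
This function is non-negative, convex and $\beta_0$-Lipschitz, and it tends to infinity with $|p|$. So it is a good rate function. By Lemma~\ref{lem-strict}, $\Lambda^f(\beta)\ge\beta m$, with equality at $\beta=0$. Hence $\I^f(m)=0$ and $(\Lambda^f)'(0)=m$. The latter gives $\I^f(p)>0$ for $p\ne m$.

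Since $f(z)\ne m$, the strict inequality in Lemma~\ref{lem-strict} provides $\varepsilon>0$ such that
\[\Lambda^f(\pm\beta_0)>\pm\beta_0m+\beta_0\varepsilon.\]
Let $p\in J:=[m-\varepsilon,m+\varepsilon]$. Then $\beta p-\Lambda^f(\beta)$ is negative at $\pm\beta_0$ and zero at $0$. So the maximum in \eqref{rate} is attained at an interior point $\beta$, where
\begin{equation}\label{critical}
|\beta|<\beta_0,\qquad(\Lambda^f)'(\beta)=p,\qquad\I^f(p)=\beta p-\Lambda^f(\beta).
\end{equation}

\medskip
\noindent{\it Step 2: Small intervals.} Fix $p\in J$ and $\delta>0$, and take $\beta$ as in \eqref{critical}. Choose $t>0$ so small that $|\beta|+t\le\beta_0$ and
\[\Lambda^f(\beta\pm t)\le\Lambda^f(\beta)\pm tp+t\delta/2.\]
Let $\Omega_n:=\{|F_n/n-p|<\delta\}$. Outside $\Omega_n$, one of the two numbers $\pm t(F_n-np)-nt\delta$ is non-negative. Thus \eqref{mgf} gives
\[\E_x\big(\mathbf 1_{\Omega_n^c}e^{\beta F_n}\big)\le\sum_\pm e^{\mp ntp-nt\delta}\,\E_xe^{(\beta\pm t)F_n}\le e^{n\Lambda^f(\beta)-nt\delta/2+o(n)}.\]
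This is negligible compared with \eqref{mgf}, so
\[\E_x\big(\mathbf 1_{\Omega_n}e^{\beta F_n}\big)=e^{n\Lambda^f(\beta)+o(n)}.\]
On $\Omega_n$ we have $|\beta F_n-n\beta p|\le n\beta_0\delta$. Together with \eqref{critical}, this yields
\begin{equation}\label{interval}
\Big|\frac1n\log\Pb_x\big(|F_n/n-p|<\delta\big)+\I^f(p)\Big|\le\beta_0\delta+o(1).
\end{equation}

\medskip
\noindent{\it Step 3: General sets.} The case $A=\emptyset$ is trivial. Otherwise, given $\delta>0$, cover the bounded set $A$ by finitely many open intervals of radius $\delta$ with centres in $A$. Summing the upper bounds from \eqref{interval} and letting $\delta\to0$, we obtain
\[\limsup_{n\to\infty}\sup_{x\in B}\frac1n\log\Pb_x(F_n/n\in A)\le-\inf_A\I^f.\]
If $p\in A^\circ$, then $(p-\delta,p+\delta)\subset A$ for all small $\delta$. The lower bound in \eqref{interval} therefore gives
\[\liminf_{n\to\infty}\inf_{x\in B}\frac1n\log\Pb_x(F_n/n\in A)\ge-\inf_{A^\circ}\I^f.\]
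The two infima agree, because $\I^f$ is continuous and $A\subset\overline{A^\circ}$. This proves \eqref{LDP} uniformly on $B$. Neither $\varepsilon$ nor $\I^f$ depends on $B$, so Theorem~\ref{thm-abstract} follows, and with it the Main Theorem. \qed

\begin{remark}
On $J$, the function \eqref{rate} equals the rate function of \cite{CLXZ24}. The latter is the Legendre transform of the pressure of $\beta f$, a convex function of $\beta\in\R$ that agrees with $\Lambda^f$ on $[-\beta_0,\beta_0]$ by \eqref{mgf}. For $p\in J$, concavity makes the critical point in \eqref{critical} a maximizer over all of $\R$.
\end{remark}

\appendix
\section{Empirical distributions}

The paper \cite{CLXZ24} also proves a local LDP for $L_n:=\frac1n\sum_{k=1}^n\delta_{x_k}$. We show here that this result follows from \eqref{martingale} and Lemma~\ref{lem-pressure} as well. Steps 1--3 below adapt the arguments of \cite{DV75,Kif90}. The remark that $L_n$ approaches $\mathcal P(Y)$, and the use of blocks in Step 2, come from \cite{CLXZ24}. The main saving is in Step 4.

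The Donsker--Varadhan entropy is
\[\I(\sigma):=\sup_{\varphi\in C(Y)}\langle\G\varphi,\sigma\rangle\quad\text{for }\sigma\in\mathcal P(Y),\qquad\I(\sigma):=\infty\quad\text{for }\sigma\in\mathcal P(\X)\setminus\mathcal P(Y).\]
It is non-negative and lower semicontinuous, and $\mathcal P(Y)$ is compact. So $\I$ is a good rate function. By Jensen's inequality, $\I(\mu_*)=0$. For $V\in C_b(\X)$, put
\[\Lambda_n^V(x):=\frac1n\log\E_xe^{n\langle V,L_n\rangle},\qquad\overline\Lambda(V):=\max_{\sigma\in\mathcal P(Y)}\big(\langle V,\sigma\rangle-\I(\sigma)\big).\]
The maximizers are the {\it equilibrium states} of $V$. Let $\mathcal V$ be the set of $V\in C_b(\X)$ that have a unique equilibrium state $\sigma_V$ and for which $\Lambda_n^V$ tends to a constant uniformly on $Y$. Membership in $\mathcal V$ depends only on $V|_Y$ and is unaffected by adding constants. Set $\mathcal W:=\{\sigma_V:V\in\mathcal V\}$.

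\begin{theorem}
Assume $\mathbf{(AC)}$, $\mathbf{(I)}$ and $\mathbf{(C)}$, and let $B\supset Y$ be bounded.
\begin{enumerate}
\item[(a)] For every $V\in C_b(\X)$ we have $\limsup_n\sup_B\Lambda_n^V=\overline\Lambda(V)$. If $V\in\mathcal V$, then $\Lambda_n^V\to\overline\Lambda(V)$ uniformly on $B$. Moreover, $\I(\sigma)=\sup_{V\in C_b(\X)}(\langle V,\sigma\rangle-\overline\Lambda(V))$.
\item[(b)] For closed $F\subset\mathcal P(\X)$ and open $G\subset\mathcal P(\X)$,
\begin{align*}
\limsup_{n\to\infty}\sup_{x\in B}\frac1n\log\Pb_x(L_n\in F)&\le-\inf_F\I,\\
\liminf_{n\to\infty}\inf_{x\in B}\frac1n\log\Pb_x(L_n\in G)&\ge-\inf_{G\cap\mathcal W}\I.
\end{align*}
\item[(c)] For each $L>0$ there is $\delta>0$ such that $\mathcal V$ contains every $V\in C_b(\X)$ with $\Lip(V|_Y)<L$ and $\Osc(V|_Y)<\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: A weighted upper bound.} We claim that, for $V\in C_b(\X)$ and closed $F$,
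\begin{equation}\label{weighted}
\limsup_{n\to\infty}\sup_{x\in B}\frac1n\log\E_x\big(\mathbf 1_{\{L_n\in F\}}e^{n\langle V,L_n\rangle}\big)\le\sup_{\sigma\in F}\big(\langle V,\sigma\rangle-\I(\sigma)\big).
\end{equation}
Let $c\in\R$ exceed the right-hand side. By Tietze's theorem and the definition of $\I$, the open sets
\[U_\varphi:=\{\sigma:\langle V-\G\varphi,\sigma\rangle<c\},\qquad\varphi\in C_b(\X),\]
cover $F\cap\mathcal P(Y)$. So finitely many of them, together with $F^c$, cover the compact set $\mathcal P(Y)$. They then cover a uniform neighbourhood of it in the dual-Lipschitz metric. In this metric, $\mathbf{(AC)}$ gives $\dist(L_n,\mathcal P(Y))\le(r_1+\dots+r_n)/n\to0$. For large $n$, the event $L_n\in F$ therefore forces $L_n$ into one of the chosen sets $U_\varphi$. On $\{L_n\in U_\varphi\}$, \eqref{martingale} gives $e^{n\langle V,L_n\rangle}\le e^{nc+2\|\varphi\|_\infty}M_n$. Taking expectations proves \eqref{weighted}.

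\medskip
\noindent{\it Step 2: Statement {\rm(a)}.} With $F=\mathcal P(\X)$, \eqref{weighted} reads $\limsup_n\sup_B\Lambda_n^V\le\overline\Lambda(V)$. Conversely, let $c>\limsup_n\sup_Y\Lambda_n^V$. The series $h:=1+\sum_{n\ge1}e^{n(\Lambda_n^V-c)}$ converges in $C(Y)$, and the Markov property gives $P(e^Vh)=e^c(h-1)\le e^ch$. Hence $\G(V+\log h)\ge V-c$ on $Y$. So $\I(\sigma)\ge\langle V,\sigma\rangle-c$ for all $\sigma$, that is, $\overline\Lambda(V)\le c$. This proves the first assertion, in particular for $B=Y$.

Let $V\in\mathcal V$ and $\delta>0$. Choose $\ell$ with $|\Lambda_\ell^V-\overline\Lambda(V)|<\delta$ on $Y$. By continuity, this inequality holds on a neighbourhood of $Y$. By $\mathbf{(AC)}$, all trajectories from $B$ stay in that neighbourhood after a deterministic time. Applying the Markov property to successive blocks of length $\ell$, we get $|\Lambda_n^V-\overline\Lambda(V)|\le\delta+o(1)$ on $B$.

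Finally, $\langle V,\sigma\rangle-\overline\Lambda(V)\le\I(\sigma)$ by definition. For the reverse bound on the supremum, test with $V=\G\varphi+t\min\{\dist(\cdot,Y),1\}$, where $\varphi\in C_b(\X)$ and $t\ge0$. These functions satisfy $\overline\Lambda(V)\le0$.

\medskip
\noindent{\it Step 3: Statement {\rm(b)}.} The upper bound is \eqref{weighted} with $V=0$. For the lower bound, let $V\in\mathcal V$ with $\sigma_V\in G$, and let $\delta>0$. Put
\[U:=\{\sigma\in G:\langle V,\sigma\rangle<\langle V,\sigma_V\rangle+\delta\}.\]
The function $\langle V,\cdot\rangle-\I$ is upper semicontinuous on the compact set $\mathcal P(Y)$, and its only maximizer lies in the open set $U$. So its supremum over $U^c$ is less than $\overline\Lambda(V)$. By (a) and \eqref{weighted},
\[e^{n\overline\Lambda(V)+o(n)}=\E_x\big(\mathbf 1_{\{L_n\in U\}}e^{n\langle V,L_n\rangle}\big)\le e^{n(\langle V,\sigma_V\rangle+\delta)}\,\Pb_x(L_n\in G).\]
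Since $\overline\Lambda(V)-\langle V,\sigma_V\rangle=-\I(\sigma_V)$, the lower bound follows.

\medskip
\noindent{\it Step 4: Statement {\rm(c)}.} The three hypotheses also hold for the metric $d^{1/2}$, because $Y$ is bounded. Let $\mathcal U$ and $\Lambda$ be given by Proposition~\ref{prop-MPE} for this metric. We may assume that $V(z)=0$. On $Y$ we then have $|V|<\delta$ and
\[|V(y)-V(y')|\le\min\{\delta,L\,d(y,y')\}\le(L\delta)^{1/2}d(y,y')^{1/2}.\]
So $V|_Y\in\mathcal U$ if $\delta=\delta(L)$ is small. Lemma~\ref{lem-pressure} gives the uniform convergence of $\Lambda_n^V$.

Let $\sigma$ be an equilibrium state of $V$, and let $g$ be bounded and Lipschitz. For small $|t|$, Lemma~\ref{lem-pressure} and (a) give
\[\Lambda(V+tg)=\overline\Lambda(V+tg)\ge\langle V+tg,\sigma\rangle-\I(\sigma)=\Lambda(V)+t\langle g,\sigma\rangle.\]
As $\Lambda$ is smooth, $\langle g,\sigma\rangle=\frac{d}{dt}\big|_{t=0}\Lambda(V+tg)$. This determines $\sigma$, so $V\in\mathcal V$.
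\end{proof}

\end{document}
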